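\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,cite,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\ff}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Car}{\mathcal C}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Improved Codes on Optimal Curves\\ with Torsion Limit Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A good choice of divisor class improves the Goppa bound, also for curves of large genus.
When products of codewords have to be controlled as well, the choice is obstructed by torsion in the class group.
Cascudo, Cramer and Xing measure the obstruction by the torsion limit, and Randriambololona conjectured that it is zero.
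We prove the conjecture for $2$-torsion over $\ff_{p^2}$, for every prime $p$, and for $p$-torsion over every field of square order and characteristic $p$.
As a result the counting improvement of the Goppa bound holds without loss for a code and its square at the same time. We also obtain better frameproof codes and the two missing cases of the Shparlinski--Tsfasman--Vl\u{a}du\c{t} bound for symmetric multiplication over fields of square order.
\end{abstract}

\section{Introduction}
\IEEEPARstart{G}{oppa's} bound $k+d\geq N+1-g$ holds for every code $C_L(D,G)$ of length $N$ on a curve of genus $g$. It takes no account of the class of the divisor $G$. There are two ways to do better.

The first is to work with special divisors. On the Hermitian curve, the enlarged one-point codes of Feng and Rao \cite{FR} and the two-point codes of Matthews \cite{Mat} were combined by Duursma and Kirov \cite{DK}. The second, due to Vl\u{a}du\c{t} \cite{Vla} and Xing \cite{Xing01}, is to count the classes $G$ that produce a word of low weight and to take a class that is left over. This improves Hermitian codes too \cite{XC}. It remains effective on curves of large genus that attain the Drinfeld--Vl\u{a}du\c{t} bound, which we call optimal.

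Secret sharing, frameproof codes and fast multiplication in finite fields need control over products of codewords, and thus over $C_L(D,2G)$ or $C_L(D,sG)$. A bad class for $2G$ excludes as many classes $G$ as there are $2$-torsion elements in the class group, and this number may be $4^g$. We illustrate the effect for codes of rate $0.1$ over $\ff_{25}$. The Goppa bound gives relative distance $0.650$ for the code and $0.300$ for its square. Counting raises the first value to $0.714$. It would raise the second to $0.349$ if torsion could be ignored, but after a loss of $4^g$ it gives nothing new.

The torsion factor was overlooked in \cite{STV}. Cascudo, Cramer and Xing \cite{CCX} pointed this out and introduced the torsion limit $J_s(q,a)$. They bounded it from above and left its value as an open problem. Randriambololona \cite{Ran10} introduced the same invariant for optimal curves and conjectured that it vanishes (see also \cite{Ran11} and the survey \cite{survey}). He later found a way around the torsion for a bounded number of conditions on $G$ and $2G$, provided that the curve has enough points \cite{Ran11,Ran13}. That method covers neither larger multiples of $G$ nor the exponentially many conditions that define a minimum distance. We prove the conjecture in the following cases.

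\begin{theorem}\label{T:main}
Let $q$ be a square and let $p$ be the characteristic of $\ff_q$.
\begin{enumerate}
\item There is an optimal tower over $\ff_q$ whose class groups have $p$-rank $O(g/\log g)$.
\item If $q=p^2$ is odd, there is an optimal tower over $\ff_q$ whose class groups have $2$-rank $O(g^{2/3})$.
\end{enumerate}
Hence $J_s(q,\sqrt q-1)=0$ if $s$ is a power of $p$, and also if $q=p^2$ and $s$ is a power of $2$.
\end{theorem}

Table \ref{Tab:intro} compares this with the earlier bounds. Those use the torsion of the Jacobian over the algebraic closure, as does \cite{BB}. On our towers that torsion is as large as it can be, so we have to show that Frobenius fixes almost none of it. In both cases we pass to a linear representation of the Galois group of the tower. In the first case the fixed space can then be computed on the projective line. In the second case Frobenius acts on a line over a skew field, and it is enough to see that it moves one cusp.

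\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Case & \cite{CCX} & Theorem \ref{T:main}\\
\midrule
$r=p$, $q$ a square & $(1+o(1))\,g/(\sqrt q+1)$ & $O(g/\log g)$\\
$r=2$, $q=p^2$ odd & $2g$ & $O(g^{2/3})$\\
\bottomrule
\end{tabular}
\caption{Upper bounds for the $r$-rank of the class group on optimal curves}
\label{Tab:intro}
\end{table}

We do not settle the whole conjecture. Odd torsion prime to $p$ remains open, as do $2$-torsion for odd squares other than $p^2$ and all cases with $q$ not a square.

\section{Notation}
Curves are smooth, projective and absolutely irreducible over $\ff_q$. Throughout, $q=\ell^2$ is a power of the prime $p$, and $A=\ell-1$. For a curve $X$ we write $g$ for the genus, $N$ for the number of rational points, $D$ for their sum and $K$ for a canonical divisor. The group $\Cl(X)$ of rational divisor classes of degree zero has order $h$. Its $s$-torsion subgroup is $\Cl(X)[s]$. For a prime $r$ its $r$-rank is the dimension of $\Cl(X)[r]$ over $\ff_r$.

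For $G$ disjoint from $D$, the code $C=C_L(D,G)$ is the image of $L(G)$ under evaluation at the points of $D$. The power $C^{*s}$ is spanned by the coordinatewise products of $s$ codewords. It is contained in $C_L(D,sG)$.

The Drinfeld--Vl\u{a}du\c{t} bound \cite{DV} states that $\limsup N/g\leq A$ as $g\to\infty$. A sequence of curves is optimal if $g\to\infty$ and $N/g\to A$. The torsion limit $J_s(q,a)$ is the infimum of
\[
\liminf\ \frac{\log_q|\Cl(X)[s]|}{g}
\]
over all sequences with $g\to\infty$ and $\lim N/g\geq a$. Since $|\Cl(X)[r^e]|\leq|\Cl(X)[r]|^e$, the last assertion of Theorem \ref{T:main} follows from parts (1) and (2). Implied constants may depend on $q$.

\begin{lemma}\label{L:opt}
Suppose that a sequence of curves satisfies $N_n\geq Au_n$ and $g_n\leq u_n$, where $u_n\to\infty$. Then it is optimal and $g_n/u_n\to1$.
\end{lemma}
\begin{IEEEproof}
The Hasse--Weil bound forces $g_n\to\infty$. Now apply the Drinfeld--Vl\u{a}du\c{t} bound to $A\leq Au_n/g_n\leq N_n/g_n$.
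\end{IEEEproof}

\section{Torsion along a Drinfeld modular tower}\label{S:p}
Let $F=\ff_q(x)$. For a power series $f$ in a variable $t$, let $f^\sigma$ be the series obtained by raising each coefficient to the $\ell$-th power. The trace $\ff_q\to\ff_\ell$ is surjective, so we can choose, one coefficient at a time, a series $\mu\in1+t\ff_q[[t]]$ with
\[
\mu\mu^\sigma=(1-t)^{-1}.
\]
Consider the equation
\begin{equation}\label{E:tower}
w^\sigma=\Phi w,\qquad \Phi=\mu\begin{pmatrix}1&x\\ t/x&1\end{pmatrix}.
\end{equation}
Let $V_n$ be its set of solutions in $(F^{\rm sep}[t]/t^n)^2$. Let $F_n/F$ be the extension generated by the coefficients of all solutions. It is Galois, with group $\Gamma_n$ of order $d_n$. Up to a twist of the constants, $V_n$ is the $t^n$-torsion of a Drinfeld module of rank two. Towers of this kind are known to be optimal \cite{Elk}; we give a direct proof for the model that we need.

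Write $w=(\sum a_it^i,\sum b_it^i)^T$. Taken in the order $b_0,a_0,b_1,a_1,\ldots$, each coefficient $z$ satisfies an equation $z^\ell-z=f$, where $f$ is a polynomial in $x^{\pm1}$ and the earlier coefficients. Hence $F_n/F$ is unramified outside $x=0,\infty$, and all coefficients are integral over $\ff_q[x^{\pm1}]$.

Modulo $t$ we have the solutions $(1,0)^T$ and $(a_0,1)^T$, with $a_0^\ell-a_0=x$. Lift them to the columns of a matrix $Y$ of solutions modulo $t^n$. Then $\det Y\equiv1\bmod t$, so the coefficients of $Y^{-1}$ are integral too. A vector $Yc$ is a solution exactly when $c^\sigma=c$. Thus $V_n$ is free of rank two over $\ff_\ell[t]/t^n$. The group $\Gamma_n$ acts on it faithfully, and unipotently modulo $t$. It is therefore a $p$-group, and $d_n\leq\ell^{4n}$.

\begin{lemma}\label{L:tower1}
The field $F_n$ is the function field of a curve $X_n/\ff_q$ with $N_n\geq Ad_n$ and $g_n\leq d_n$.
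\end{lemma}
\begin{IEEEproof}
There are $A$ elements $\alpha\in\ff_q^*$ with $\alpha^\ell=-\alpha$. For these,
\[
\Phi(\alpha)^\sigma\Phi(\alpha)=\mu^\sigma\mu
\begin{pmatrix}1&-\alpha\\ -t/\alpha&1\end{pmatrix}
\begin{pmatrix}1&\alpha\\ t/\alpha&1\end{pmatrix}=I.
\]
So at a place above $x=\alpha$ all solutions reduce to vectors with coefficients in $\ff_q$. Reduction is injective on $V_n$, hence $x=\alpha$ splits completely. This shows that $\ff_q$ is the full constant field and that $N_n\geq Ad_n$.

For the genus we extend the constants to $k=\overline{\ff}_q$. After scaling $w$ by a unit of $k[[t]]$ we may omit $\mu$. At $x=\infty$ put $s=1/x$. At $x=0$ put $s=x$ and interchange the two coordinates. In both cases (\ref{E:tower}) becomes
\[
u^\sigma=u+\lambda s^{-1}v,\qquad v^\sigma=v+\lambda'su,
\]
with $\{\lambda,\lambda'\}=\{1,t\}$. Let $R=k[[s,t]]$. The map
\[
y\mapsto\frac{\lambda's+y^\sigma}{1+\lambda s^{-1}y^\sigma}
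\]
is an $s$-adic contraction of $sR$. Its fixed point satisfies $y\equiv\lambda's\bmod s^2$. With $v'=v+yu$ we find
\[
v'^{\sigma}=\beta_1v',\qquad u^\sigma=\beta_2u+\lambda s^{-1}v'.
\]
Here $\beta_1=1+\lambda s^{-1}y^\sigma$ and $\beta_2=1-\lambda s^{-1}y$ are units of $R$. By Hensel's lemma there are units $c_i\in R$ with $c_i^\sigma=\beta_ic_i$. Substituting $v'=c_1v''$ and $u=c_2u''$ gives
\[
v''^{\sigma}=v'',\qquad u''^{\sigma}-u''=s^{-1}c\,v'',\quad c\in R.
\]
The local extension of $k((s))$ is thus generated by roots of equations $z^\ell-z=f$ with $f\in s^{-1}k[[s]]$. It is abelian, and all its nontrivial characters have conductor $2$. By the conductor--discriminant formula its different exponent is $2(e-1)$, where $e$ is the ramification index. The Hurwitz formula gives
\[
2g_n-2=d_n\left(2-\frac2{e_0}-\frac2{e_\infty}\right)<2d_n.
\]
\end{IEEEproof}

Let $\Car$ be the $(\log_p\ell)$-th power of the Cartier operator. It is additive and satisfies $\Car(f^\ell\omega)=f\,\Car\omega$. It maps $x^j\,dx/x$ to $x^{j/\ell}\,dx/x$ if $\ell\mid j$, and to zero otherwise. Let $W_n$ be the space of differentials of $F_n$ that are fixed by $\Car$ and whose only poles are simple poles above $x=0,\infty$. It is a finite $\ff_\ell[\Gamma_n]$-module and it contains $dx/x$.

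If $pE=(f)$, then $df/f$ is regular and fixed by the Cartier operator. It is zero only if $f$ is a $p$-th power, and then $E$ is principal. This embeds $\Cl(X_n)[p]$ in $W_n$. Vectors that are fixed by a $p^{-1}$-linear operator and independent over $\ff_p$ remain independent over $\ff_q$. Hence
\begin{equation}\label{E:W}
\dim_{\ff_p}\Cl(X_n)[p]\leq\dim_{\ff_\ell}W_n.
\end{equation}

The next lemma is a standard property of $p$-groups. Applied with the trivial module $V$ it would give only a bound linear in the genus. We will use it with $V=V_n$.

\begin{lemma}\label{L:pgroup}
Let $\Gamma$ be a finite $p$-group and let $V,W$ be finite $\ff_\ell[\Gamma]$-modules. Then
\[
\dim V\cdot\dim W\leq|\Gamma|\cdot\dim\Hom_\Gamma(V,W).
\]
\end{lemma}
\begin{IEEEproof}
Let $M=\Hom_{\ff_\ell}(V,W)$ and choose a linear projection $\pi$ of $M$ onto $M^\Gamma$. The kernel of $m\mapsto(\pi(\gamma m))_{\gamma\in\Gamma}$ is a submodule without nonzero fixed vectors. For a $p$-group in characteristic $p$ such a module is zero.
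\end{IEEEproof}

The following computation is in the spirit of Anderson's approach to $L$-functions modulo $p$ \cite{And}.

\begin{lemma}\label{L:hom}
For all $n$, $\dim_{\ff_\ell}\Hom_{\Gamma_n}(V_n,W_n)\leq2$.
\end{lemma}
\begin{IEEEproof}
Let $\theta:V_n\to W_n$ be $\ff_\ell$-linear and equivariant. The map
\[
\Theta(w)=\sum_{i=0}^{n-1}\theta(t^{n-1-i}w)\,t^i
\]
is equivariant, is linear over $\ff_\ell[t]/t^n$, and determines $\theta$. Since $Y$ is invertible, $\Theta(w)=\eta w$ for a unique row vector $\eta$ of differentials modulo $t^n$.

Equivariance shows that $\eta$ is fixed by $\Gamma_n$. The integrality of $Y^{-1}$ shows that it is regular outside $x=0,\infty$. So $\eta=(f_1,f_2)\,dx/x$, with finite sums
\[
f_i=\sum_{j\in\ZZ}f_{i,j}x^j,\qquad f_{i,j}\in\ff_q[t]/t^n.
\]
Let $\Car$ act on the coefficient of each power of $t$. For every $w\in V_n$,
\[
\eta w=\Car(\eta w)=\Car(\eta\Phi^{-1}w^\sigma)=\Car(\eta\Phi^{-1})\,w,
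\]
and therefore $\eta=\Car(\eta\Phi^{-1})$. Using
\[
\Phi^{-1}=\mu^\sigma\begin{pmatrix}1&-x\\ -t/x&1\end{pmatrix}
\]
we obtain
\begin{align}
f_{1,j}^\sigma&=\mu^\sigma(f_{1,\ell j}-t f_{2,\ell j+1}),\label{E:f1}\\
f_{2,j}^\sigma&=\mu^\sigma(f_{2,\ell j}-f_{1,\ell j-1}).\label{E:f2}
\end{align}

Suppose that the largest $j$ with $(f_{1,j},f_{2,j})\neq0$ is positive. Then (\ref{E:f1}) gives $f_{1,j}=0$. Since $\ell j-1\geq j$, (\ref{E:f2}) now gives $f_{2,j}=0$, a contradiction. If the smallest such $j$ is negative, the same argument applies with the two equations in the opposite order. So only $j=0$ occurs.

Each $f=f_{i,0}$ then satisfies $f^\sigma=\mu^\sigma f$. Applying $\sigma$ once more,
\[
f=\mu\mu^\sigma f=(1-t)^{-1}f.
\]
Hence $tf=0$, and $f=ct^{n-1}$ with $c^\ell=c$. This leaves at most $\ell^2$ possibilities for $\eta$.
\end{IEEEproof}

\begin{theorem}\label{T:p}
The tower $\{X_n\}$ is optimal. The $p$-rank of $\Cl(X_n)$ is at most $d_n/n=O(g_n/\log g_n)$.
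\end{theorem}
\begin{IEEEproof}
As $\dim_{\ff_\ell}V_n=2n$, Lemmas \ref{L:pgroup} and \ref{L:hom} give $\dim W_n\leq d_n/n$. By (\ref{E:W}) this bounds the $p$-rank. Since $W_n\neq0$, it also shows that $d_n\geq n$. By Lemmas \ref{L:opt} and \ref{L:tower1} the tower is optimal and $g_n/d_n\to1$. Finally $n\geq\frac14\log_\ell d_n$.
\end{IEEEproof}

\begin{example}
The curve $X_1$ is the line $a_0^\ell-a_0=x$. It has $\ell+1$ points above $x=0,\infty$, all rational. So $\dim W_1=\ell=d_1$, and the bound for $W_n$ is attained. For every $n$ the Deuring--Shafarevich formula gives Hasse--Witt invariant $1+d_n(1-1/e_0-1/e_\infty)=g_n$. Thus all the curves $X_n$ are ordinary.
\end{example}

\section{Torsion along the Legendre tower}\label{S:2}
In this section $p$ is odd and $q=p^2$. Let $U$ be the $\lambda$-line over $\ff_q$ with $0,1,\infty$ removed. A bar denotes extension of constants to $\overline{\ff}_q$. Put
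\[
\Delta=\{B\in\mathrm{SL}_2(\ZZ_2):B\equiv I\bmod2\}/\{\pm I\}.
\]
For $n\geq2$ let $\Delta_n$ be the image in $\Delta$ of the matrices congruent to $I$ modulo $2^n$. Its index is $d_n'=2^{3n-4}$.

The group $\Delta$ is a $2$-adic analytic pro-$2$ group of dimension three. It is torsion free. Indeed, $B^2=I$ forces $B=\pm I$, and $B^2=-I$ forces trace zero, whereas $B\equiv I\bmod2$ and $\det B=1$ imply that the trace is $2$ modulo $4$.

The $2$-adic Tate module of the Legendre curve $E_\lambda:y^2=x(x-1)(x-\lambda)$ gives a representation $\rho_E$ of $\pi_1(U)$. It is trivial modulo $2$ and has determinant $\gamma\mapsto q^{\deg\gamma}$. We therefore get a homomorphism
\[
\rho:\pi_1(U)\longrightarrow\Delta,\qquad \gamma\mapsto\pm p^{-\deg\gamma}\rho_E(\gamma).
\]
We use three classical facts.
\begin{enumerate}
\item The curve $E_\lambda$ is supersingular for exactly $(p-1)/2$ values of $\lambda$, all in $\ff_q$ (see \cite{AT}).
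\item The restriction of $\rho$ to $\pi_1(\overline U)$ is surjective \cite{Igu}.
\item The maximal pro-$2$ quotient $\Pi$ of $\pi_1(\overline U)$ is free on two elements $\gamma_0,\gamma_1$, which generate inertia groups at $0$ and $1$ \cite[Exp.~XIII]{SGA}.
\end{enumerate}

Let $U_n\to U$ be the Galois cover with group $\Delta/\Delta_n$ defined by $\rho$. Its completion $X_n'$ is a curve over $\ff_q$ by (2), and it is a form of the modular curve $X(2^n)$. The points outside $U_n$ are the cusps. The next lemma is a special case of results of Ihara \cite{Iha}.

\begin{lemma}\label{L:tower2}
The Frobenius elements at the supersingular points lie in the kernel of $\rho$. The tower $\{X_n'\}$ is optimal, and its genus is asymptotic to $d_n'/2$.
\end{lemma}
\begin{IEEEproof}
Let $E_\lambda$ be supersingular. The trace of Frobenius over $\ff_q$ is a multiple of $p$ of absolute value at most $2p$. It is $2$ modulo $4$, because all points of order two are rational. So it equals $\pm2p$, and Frobenius is multiplication by $\pm p$. This proves the first claim and gives $N_n\geq Ad_n'/2$. The cover is tame and has three branch points. So $2g_n-2<d_n'$, and hence $g_n\leq d_n'/2$. Now use Lemma \ref{L:opt}.
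\end{IEEEproof}

Let $H_n=H^1(\overline U_n,\ff_2)$. By Kummer theory this is the group of functions on $\overline X{}_n'$ with even order at all points of $\overline U_n$, modulo squares. Taking orders at the cusps gives an exact sequence
\begin{equation}\label{E:cusps}
0\to\Cl(\overline X{}_n')[2]\to H_n\to\ff_2^{\,\text{cusps}}\xrightarrow{\ \sum\ }\ff_2\to0,
\end{equation}
which is compatible with Frobenius. The $2$-rank of $\Cl(X_n')$ is thus at most the dimension of the fixed space of Frobenius on $H_n$.

\begin{lemma}\label{L:moves}
For large $n$, Frobenius is not the identity on $H_n$.
\end{lemma}
\begin{IEEEproof}
The elements $\rho(\gamma_0)$ and $\rho(\gamma_1)$ generate $\Delta$ topologically, so one of them is nontrivial. It then has infinite order. The ramification index $e$ above the corresponding point tends to infinity with $n$. In a tame Galois cover, a rational point has ramification index dividing $q-1$. So for large $n$ Frobenius moves a cusp. There are at least three cusps, hence it moves a vector of even weight in (\ref{E:cusps}).
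\end{IEEEproof}

To get a quantitative statement from this we treat all levels at once. Let $\Lambda=\ff_2[[\Delta]]$ be the completed group algebra and let $I_n$ be the kernel of $\Lambda\to\ff_2[\Delta/\Delta_n]$. We need the following facts.
\begin{enumerate}
\item[(a)] As $\Delta$ is a torsion-free analytic pro-$2$ group, $\Lambda$ is a left and right Noetherian domain \cite{Laz}, \cite[Theorem C]{AB}. It therefore has a skew field of fractions $\mathcal Q$.
\item[(b)] Such a group is a Poincar\'e duality group, here of dimension three \cite{Laz,SW}. So $\Ext^i_\Lambda(\ff_2,\Lambda)=0$ for $i\neq3$.
\item[(c)] The subgroup $\Delta_2$ is uniform, with three generators $h_1,h_2,h_3$. Filter $\Lambda'=\ff_2[[\Delta_2]]$ by the powers of its maximal ideal. The graded ring is the polynomial ring $\ff_2[T_1,T_2,T_3]$, where $T_i$ is the symbol of $h_i-1$ \cite[Theorem 7.24]{DDMS}.
\end{enumerate}

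Let $\Pi$ act on $\Lambda$ from the left through $\rho$, and let $M$ be the group of continuous $1$-cocycles $\Pi\to\Lambda$ modulo coboundaries. It is a right $\Lambda$-module. Since $\Pi$ is free, a cocycle can take arbitrary values on $\gamma_0$ and $\gamma_1$. With $\tau_i=\rho(\gamma_i)-1$ we get
\begin{equation}\label{E:M}
M=\Lambda^2/(\tau_0,\tau_1)\Lambda.
\end{equation}
The same description holds with $\ff_2[\Delta/\Delta_n]$ in place of $\Lambda$. Let $\Pi_n$ be the inverse image of $\Delta_n$ in $\Pi$. It is the maximal pro-$2$ quotient of $\pi_1(\overline U_n)$. By Shapiro's lemma,
\begin{align}
M/MI_n&=H^1(\Pi,\ff_2[\Delta/\Delta_n])\notag\\
&\cong\Hom(\Pi_n,\ff_2)=H_n.\label{E:shapiro}
\end{align}
The isomorphism restricts a cocycle to $\Pi_n$ and takes the coefficient of the identity.

Fix a Frobenius element $f\in\pi_1(U)$ at a supersingular point. Conjugation by $f$ induces an automorphism $\varphi$ of $\Pi$. Since $\rho(f)=1$, we have $\rho\circ\varphi=\rho$. Hence $c\mapsto c\circ\varphi$ defines a $\Lambda$-linear automorphism $\varphi^*$ of $M$. The element $f$ lies in $\pi_1(U_n)$ and has degree one. So under (\ref{E:shapiro}) the map $\varphi^*$ induces Frobenius on $H_n$, or its inverse, depending on conventions.

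\begin{lemma}\label{L:rankone}
The module $M$ is torsion free, and $M\otimes_\Lambda\mathcal Q$ has dimension one.
\end{lemma}
\begin{IEEEproof}
The dimension is clear from (\ref{E:M}). Suppose that $(u_0,u_1)z=(\tau_0,\tau_1)c$, with all elements in $\Lambda$ and $z\neq0$. Put $y=cz^{-1}\in\mathcal Q$, so that $u_i=\tau_iy$. The augmentation ideal of $\Lambda$ is $I=\Lambda\tau_0+\Lambda\tau_1$. Thus right multiplication by $y$ is a homomorphism $I\to\Lambda$ of left modules. By (b) it extends to $\Lambda$, which means that it agrees with right multiplication by some $y_0\in\Lambda$. Then $(u_0,u_1)=(\tau_0,\tau_1)y_0$ is zero in $M$.
\end{IEEEproof}

The last ingredient is a form of an estimate of Harris, which is used for Betti numbers in \cite{BLLS}. We include the short proof.

\begin{lemma}\label{L:harris}
If $S$ is a finitely generated torsion right $\Lambda$-module, then $\dim_{\ff_2}S/SI_n=O(4^n)$.
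\end{lemma}
\begin{IEEEproof}
The module $S$ is a quotient of a finite sum of modules $\Lambda/z\Lambda$ with $z\neq0$. Left multiplication by $z$ is an injective endomorphism of $\Lambda$, which is a free right $\Lambda'$-module of finite rank. So its cokernel is torsion over $\Lambda'$. Hence $S$ is a quotient of a finite sum of modules $\Lambda'/z'\Lambda'$ with $z'\neq0$.

Let $m=2^{n-2}$. Then $(h_i-1)^m=h_i^m-1$ lies in $I_n$. By (c), the contribution of $\Lambda'/z'\Lambda'$ to $S/SI_n$ has dimension at most that of
\[
\ff_2[T_1,T_2,T_3]/(P,T_1^m,T_2^m,T_3^m),
\]
where $P\neq0$ is the symbol of $z'$. This ring is spanned by the monomials with exponents less than $m$ that are not divisible by the leading monomial of $P$. There are at most $m^2\deg P$ of them.
\end{IEEEproof}

\begin{theorem}\label{T:2}
The $2$-rank of $\Cl(X_n')$ is $O(4^n)=O(g_n^{2/3})$.
\end{theorem}
\begin{IEEEproof}
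Let $\psi=\varphi^*-1$. By Lemma \ref{L:moves} and (\ref{E:shapiro}), $\psi\neq0$. By Lemma \ref{L:rankone}, $\psi$ is then nonzero on the line $M\otimes\mathcal Q$, and so it is invertible there. Hence $S=M/\psi M$ is a torsion module. The quotient $S/SI_n$ is the cokernel of $\psi$ on the finite-dimensional space $H_n$. Its dimension equals that of the fixed space of Frobenius. Now apply Lemma \ref{L:harris}, and note that $g_n$ is asymptotic to $2^{3n-5}$.
\end{IEEEproof}

Theorems \ref{T:p} and \ref{T:2}, together with Lemma \ref{L:tower2}, prove Theorem \ref{T:main}.

\section{Improved codes and their powers}\label{S:codes}
Call a pair $(q,r)$ admissible if $r=p$, or if $q=p^2$ and $r=2$. In this section $(q,r)$ is admissible and the curves run through the corresponding tower. The arguments are the known counting arguments, now free of a torsion term. We start with the criterion of \cite{CCX}.

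\begin{theorem}\label{T:system}
Fix $\epsilon>0$ and $s_0\geq1$. The following holds for all curves of sufficiently large genus in the tower. Let $m$ be an integer. Let $(s_i,Z_i)$ be any finite list of pairs, where $|s_i|\leq s_0$ is a power of $r$ (possibly $1$) and $Z_i$ is a divisor. Put $t_i=s_im+\deg Z_i$. If
\[
\sum_iq^{t_i-g}\leq q^{-\epsilon g},
\]
then there is a divisor $G$ of degree $m$ with $L(s_iG+Z_i)=0$ for all $i$. It can be chosen to avoid any given finite set of places.
\end{theorem}
\begin{IEEEproof}
Let $E_t$ be the number of effective divisors of degree $t$, and let $B_u$ be the number of places of degree $u$. By \cite[Corollary 5.2.10]{Sti},
\begin{equation}\label{E:places}
uB_u\geq q^u-(2+7g)q^{u/2}.
\end{equation}
So $B_{2g}\geq q^{2g}/(4g)$ for large $g$. For $0\leq t<2g$, adding a place of degree $2g$ to an effective divisor of degree $t$ is injective on pairs. By Riemann--Roch, $E_tB_{2g}\leq E_{t+2g}\leq2hq^{t+g}$. Hence $E_t\leq8ghq^{t-g}$.

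The hypothesis gives $t_i<g$. At most $E_{t_i}|\Cl(X)[s_i]|$ classes of degree $m$ violate the $i$-th condition. By Theorem \ref{T:main} the torsion factor is $q^{o(g)}$. The total is at most $8gh\,q^{-\epsilon g+o(g)}$, which is less than $h$ for large $g$. The last claim follows from weak approximation.
\end{IEEEproof}

Let $H$ be the binary entropy function. For $0<R<1$, let $\delta^*(R)$ be the unique root in $(0,1)$ of
\[
\delta+H(\delta)/\log_2q=1-R.
\]
This is the Gilbert--Varshamov equation with $q-1$ replaced by $q$.

\begin{corollary}\label{C:powers}
Let $0<R<1$, and put $R_s=sR+(s-1)/A$. There is a sequence of codes $C=C_L(D,G)$ of asymptotic rate at least $R$ with the following property. For all powers $s=1,r,r^2,\ldots$ with $R_s<1$ simultaneously, $C^{*s}$ has asymptotic relative distance at least
\[
\max\{1-R_s-1/A,\ \delta^*(R_s)\}.
\]
\end{corollary}
\begin{IEEEproof}
Let $m=\lfloor(R+1/A)N\rfloor$. The first term is the Goppa bound for $sG$. For each of the finitely many $s$, fix $0<\delta_s<\delta^*(R_s)$ and put $w_s=\lfloor\delta_sN\rfloor$. Impose $L(sG-Z)=0$ for all divisors $0\leq Z\leq D$ of degree $N-w_s$. These conditions contribute $\binom N{w_s}q^{sm-N+w_s-g}$ to the sum in Theorem \ref{T:system}. The logarithm of this number to base $q$ is
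\[
N\left(\delta_s+H(\delta_s)/\log_2q-(1-R_s)+o(1)\right),
\]
so the theorem applies. Every nonzero function in $L(sG)$ then gives a word of weight greater than $w_s$. In particular $\dim C\geq m+1-g$. Finally let $\delta_s$ tend to $\delta^*(R_s)$.
\end{IEEEproof}

A linear code is $s$-frameproof if any $s$ nonzero codewords have a common nonzero coordinate.

\begin{corollary}\label{C:frame}
Let $s$ be a power of $r$ with $1<s<\sqrt q$. There are linear $s$-frameproof codes over $\ff_q$ of asymptotic rate at least
\[
\frac1s-\frac1A+\frac1{sA}.
\]
\end{corollary}
\begin{IEEEproof}
Take $m=\lfloor(N+(1-\epsilon)g)/s\rfloor$, and choose $G$ of degree $m$ with $L(sG-D)=0$. A product of $s$ nonzero functions from $L(G)$ cannot vanish on all of $D$. So the code is $s$-frameproof and has dimension at least $m+1-g$. Let $\epsilon\to0$.
\end{IEEEproof}

In Xing's bound \cite{Xing02} the last term carries a factor $1-2\log_qs$, which was increased in \cite{CCX}. It was removed in \cite{Ran13} for $s=2$ on curves with enough points.

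Let $\mu_q^{\rm sym}(\nu)$ be the symmetric bilinear complexity of multiplication in $\ff_{q^\nu}$ over $\ff_q$, and put $m_q^{\rm sym}=\liminf\mu_q^{\rm sym}(\nu)/\nu$. The following bound was stated in \cite{STV}. It was proved in \cite{Ran11} for $q\geq49$, and the case $q=9$ follows from $q=81$ by descent. The cases $q=16$ and $q=25$ complete it.

\begin{corollary}\label{C:mult}
For every square $q\geq9$,
\[
m_q^{\rm sym}\leq2\left(1+\frac1{\sqrt q-2}\right).
\]
\end{corollary}
\begin{IEEEproof}
By \cite{Ran11} we may assume that $q\in\{9,16,25\}$. Then $(q,2)$ is admissible. For small $\epsilon>0$ put
\[
m=\lfloor(N+(1-\epsilon)g)/2\rfloor,\qquad \nu=m-\lceil(1+\epsilon)g\rceil.
\]
Since $A>1$, $\nu$ grows linearly with $g$. By (\ref{E:places}) there is a place $Q$ of degree $\nu$. For $G$ of degree $m$, both $2G-D$ and $K-G+Q$ have degree at most $(1-\epsilon)g$. By Theorem \ref{T:system} we can choose $G$, disjoint from $D$ and $Q$, so that both Riemann--Roch spaces are zero.

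Evaluation at $Q$ then maps $L(G)$ onto $\ff_{q^\nu}$, and evaluation at $D$ is injective on $L(2G)$. The Chudnovsky algorithm \cite[Section 3.1]{survey} gives $\mu_q^{\rm sym}(\nu)\leq N$. Finally $N/\nu\to2A/(A-1-3\epsilon)$, and we let $\epsilon\to0$.
\end{IEEEproof}

\section{Numerical results}
Table \ref{Tab:squares} evaluates Corollary \ref{C:powers} for $s=2$. For comparison it shows what the same count gives with the torsion bounds of \cite{CCX}. These are $J_2\leq1/20$ for $q=16$ and $J_2\leq2/\log_2q$ for odd $q$, and they replace $\delta^*(R_2)$ by $\delta^*(R_2+J_2/A)$.

With the same values of $J_2$, the estimate $2(1+1/(A-1-J_2))$ of \cite{CCX} bounds $m_{16}^{\rm sym}$ by about $3.03$ and $m_{25}^{\rm sym}$ by about $2.78$. Corollary \ref{C:mult} gives $3$ and $8/3$. The genera in our towers are too far apart to give the same bounds for the upper limit of $\mu_q^{\rm sym}(\nu)/\nu$.

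\begin{table}[ht]
\centering
\begin{tabular}{@{}rcccccc@{}}
\toprule
&&\multicolumn{2}{c}{Distance of $C$}&\multicolumn{3}{c}{Distance of $C^{*2}$}\\
\cmidrule(lr){3-4}\cmidrule(l){5-7}
$q$&$R$&Goppa&Counting&Goppa&Earlier $J_2$&$J_2=0$\\
\midrule
9&0.10&0.400&0.592&--&--&0.126\\
16&0.05&0.616&0.745&0.233&0.323&0.336\\
25&0.10&0.650&0.714&0.300&0.300&0.349\\
25&0.20&0.550&0.589&0.100&0.125&0.196\\
\bottomrule
\end{tabular}
\caption{Asymptotic relative distances for codes of rate $R$. Each entry includes the Goppa bound. A dash means that no positive bound results.}
\label{Tab:squares}
\end{table}

\end{document}
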